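\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\SU}{SU}
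\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Deep words and the Solovay--Kitaev exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Solovay--Kitaev theorem says that a finite symmetric set generating a dense subgroup of $\SU(d)$ approximates every unitary to within $\epsilon$ by a word of length $O(\log^\alpha(1/\epsilon))$. For arbitrary generators this was known for $\alpha > 1.4404\ldots$ (Kuperberg), and for $\alpha > 1.1374\ldots$ when $d = 2$ (Yehuda). We lower the threshold for the existence of such words in every dimension, reaching $1.0916\ldots$ when $d = 2$; the conjectured value $1$ remains open. We also answer a question of Kuperberg by showing that the Solovay--Kitaev exponent is bounded uniformly, by $1.4404\ldots$, over all connected perfect Lie groups.
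\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected real Lie group with a left-invariant Riemannian metric. A {\em gate set} is a finite set $S = S^{-1} \subset G$ that generates a dense subgroup $\Gamma$. Write $D(n)$ for the least $\ell$ such that every point of the closed unit ball about $1$ is within $e^{-n}$ of a product of at most $\ell$ elements of $S$. The {\em Solovay--Kitaev exponent} of $S$ is
\[
\alpha(S) = \limsup_{n \to \infty} \frac{\log D(n)}{\log n}.
\]
Any other compact neighborhood of $1$ gives the same number (Lemma \ref{lemma:compact}), and a volume count shows $\alpha(S) \ge 1$. For $G = \SU(d)$, the finiteness of $\alpha(S)$ is the Solovay--Kitaev theorem \cite{kitaev, DN}. Its value governs the cost of compiling a quantum circuit into a given set of gates, and it is closely tied to the mixing of random walks on compact groups \cite{HRC, varju}.

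When the entries of $S$ are algebraic numbers, the spectral gap theorem of Bourgain--Gamburd \cite{BG1, BG2} (see also \cite{BdS}) gives $\alpha(S) = 1$. Our concern is with {\em arbitrary} gate sets. For two decades the best bound was $3$, due to Kitaev--Shen--Vyalyi \cite{KSV}. Kuperberg \cite{kuperberg} reduced this to $\log_\varphi 2$, where $\varphi$ is the golden ratio. For $d = 2$, Yehuda \cite{yehuda} recently obtained $\log_\tau 2$, where $\tau = 1.8392\ldots$ is the real root of $\tau^3 = \tau^2 + \tau + 1$. The known bound is therefore $\alpha(S) \le \lambda_d$, with
\[
\lambda_2 = \log_\tau 2 = 1.13746\ldots, \qquad \lambda_d = \log_\varphi 2 = 1.44042\ldots \quad (d \ge 3).
\]
Our first result improves on it in every dimension.

\begin{maintheorem}\label{theorem:unitary}
For every $d \ge 2$ and every gate set $S \subset \SU(d)$,
\[
\alpha(S) \le \lambda_d - \frac{\lambda_d - 1}{d^2 - d + 1}.
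\]
In particular $\alpha(S) < 1.0917$ for $d = 2$, and $\alpha(S) < 1.3776$ for $d = 3$.
\end{maintheorem}

A two-qubit unitary is, up to phase, a product of boundedly many one-qubit gates and CNOT gates \cite{barenco}, and errors in a product of unitaries at worst add. The case $d = 2$ thus applies to whole circuits.

\begin{maincorollary}\label{corollary:circuits}
Fix a gate set $S \subset \SU(2)$. For $0 < \epsilon < 1/2$, any circuit of $N$ one- and two-qubit gates is within $\epsilon$, in operator norm and up to phase, of a circuit of $O(N \log^{1.092}(N/\epsilon))$ gates from $S \cup \{\mathrm{CNOT}\}$.
\end{maincorollary}

The Solovay--Kitaev theorem extends well beyond the unitary groups. Call $G$ {\em perfect} if its Lie algebra satisfies $[\g, \g] = \g \ne 0$. Besides the semisimple groups, this class contains the group of rigid motions of $\R^3$, the connected Poincar\'e group, and groups whose radical has arbitrarily large nilpotency class. Kuperberg proved in \cite{kuperbergjones} that $\alpha(S)$ is finite for perfect matrix groups. As he explains in \cite[Section 2.1]{kuperberg}, that proof gives an exponent depending on the group, and he leaves open whether a uniform bound exists. Our second result settles this question.

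\begin{maintheorem}\label{theorem:perfect}
For every connected perfect Lie group $G$ and every gate set $S \subset G$,
\[
\alpha(S) \le \log_\varphi 2.
\]
If $G$ is a closed matrix group, then for each $\alpha > \log_\varphi 2$, a word of length $O(n^\alpha)$ approximating a given point of the unit ball to within $e^{-n}$ can be computed in time polynomial in $n$.
\end{maintheorem}

In the last assertion $G$, $S$ and $\alpha$ are fixed. We assume that the entries of the gates, of the target, and of a basis of $\g$ can be obtained to $p$ bits in time polynomial in $p$.

Theorem \ref{theorem:unitary} has two limitations. The bounds of Kuperberg and Yehuda come with polynomial-time algorithms, while our words require a preliminary search. For $d = 2$ this takes time $\exp(O(\log^{1/3}(1/\epsilon)))$ (Remark \ref{remark:time}). Moreover, we do not reach the expected answer, which would follow from the conjecture that every gate set has a spectral gap \cite{HRC, kuperberg}.

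\begin{conjecture}[Folklore]
Every gate set $S \subset \SU(d)$ has $\alpha(S) = 1$.
\end{conjecture}

\para{The work of Kuperberg, Elkasapy and Yehuda} Kuperberg's method has two parts. He manufactures elements at a prescribed small distance from $1$, called steps, and he aims them at the target by conjugation. The steps come from iterating a word that vanishes to high order at the identity, and the exponent measures the length of that word against its order. The constant $\log_\varphi 2$ comes from words of Elkasapy \cite{elkasapy}, and $\log_\tau 2$ from those of Yehuda. We use Kuperberg's framework and both families of words. Sections \ref{section:steps} and \ref{section:words} redevelop this material in a form that applies to perfect groups and that can take advantage of a single unusually short step.

\para{The work of Breuillard} In \cite[Corollary 1.9]{breuillard}, Breuillard combines his strong Tits alternative with an effective Nullstellensatz to prove a weak Diophantine property, with an unspecified exponent, for subgroups of $\GL_d(\CC)$ that are not virtually solvable. Lemma \ref{lemma:main} rests on the same combination. We obtain an explicit exponent by using an inequality of Brownawell \cite{brownawell} and by cutting down the number of transcendental parameters.

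\para{Summary of the argument} Say that an element at distance about $e^{-s}$ from $1$ has {\em depth} $s$. Depth filters a neighborhood of the identity, commutators add depths, and to leading order the group law at each depth is addition in $\g$. Since $\g = [\g,\g]$, a step in a generic direction can be steered to any other direction using $2 \dim \g$ conjugates (Lemma \ref{lemma:span}). This overhead is paid once each time a word of high order is applied. It does not depend on the word, so it disappears from the exponent. That proves Theorem \ref{theorem:perfect}.

For Theorem \ref{theorem:unitary} we start the iteration from a much better step. By the pigeonhole principle there are words of length $\ell$ and depth at least $c \ell$, a rate that no known universal word achieves. The difficulty is that such a word may be far {\em too} deep, or even trivial, and then it is useless as a step. We show that at least one of them has depth $O(\ell^{d^2-d+1})$. Otherwise all of them would become exact relations after a small complex perturbation of the generators, and the perturbed group would grow too slowly to be compatible with the strong Tits alternative. For $d = 2$, this means that on the way to depth $n$, the first stretch, down to depth at least $c n^{1/3}$, can be covered at linear cost.

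\para{Outline} Section \ref{section:steps} reduces the estimation of $D(n)$ to the construction of steps (Proposition \ref{proposition:nets}). Section \ref{section:words} describes the words of high order and uses them to deepen a given step (Proposition \ref{proposition:amplify}). Section \ref{section:mainlemma} produces the short initial step (Lemma \ref{lemma:main}). Section \ref{section:proof} assembles the proofs.

\section{Steps and nets}\label{section:steps}
Throughout this section and the next, $G$ is a connected perfect Lie group and $S$ is a gate set generating $\Gamma$. We write $|\gamma|$ for word length in $\Gamma$ and $\Omega$ for the closed unit ball about $1$, and we set
\[
r = 2 \dim \g.
\]
The function $D(n)$, defined for real $n \ge 0$, is nondecreasing. It is finite because $\Omega$ is compact and $\Gamma$ is dense. The goal of the section is Proposition \ref{proposition:nets}, a version of Kuperberg's ``zigzag golf'' \cite{kuperberg}.

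\begin{lemma}\label{lemma:compact}
For each compact $L \subset G$ there is a constant $C$ such that, for all $n \ge 0$, every point of $L$ is within $e^{-n}$ of some $\gamma \in \Gamma$ with $|\gamma| \le D(n) + C$.
\end{lemma}
\begin{proof}
Finitely many left translates of $\Omega$ by elements of $\Gamma$ cover $L$, and left translations are isometries.
\end{proof}

\subsection{Full vectors}

\begin{definition}[Full vector]
A vector $X \in \g$ is {\em full} if it lies in no proper ideal of $\g$.
\end{definition}

\begin{lemma}\label{lemma:full}
Let $\pi_1, \dots, \pi_k$ be the projections of $\g$ onto the simple factors of $\g/\operatorname{rad} \g$. Then $X$ is full if and only if $\pi_i(X) \ne 0$ for all $i$. In particular the full vectors form a nonempty open set.
\end{lemma}
\begin{proof}
The quotient of $\g$ by a maximal proper ideal is perfect and has no proper nonzero ideal, so it is simple. The maximal proper ideals therefore contain the radical, and they are exactly the kernels of the $\pi_i$.
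\end{proof}

The point of the next lemma is that the number of summands does not depend on the compact set $\K$, although the other constants do.

\begin{lemma}\label{lemma:span}
Let $\K \subset \g$ be a compact set of full vectors. There are $c > 0$ and a compact set $L \subset G$ such that, whenever $X \in \K$ and $\norm{Y} \le c$, there are $g_1, \dots, g_r \in L$ with
\[
Y = \sum_{i=1}^r (-1)^i \Ad(g_i) X.
\]
\end{lemma}
\begin{proof}
Fix $X_0 \in \K$ and put $k = \dim \g$. The span of $\Ad(G) X_0$ is an ideal containing $X_0$, so it equals $\g$. Hence the vectors $[Z, \Ad(h) X_0]$, for $Z \in \g$ and $h \in G$, span $[\g,\g] = \g$. Choose a basis of $\g$ of the form $[Z_i, \Ad(h_i) X_0]$, $1 \le i \le k$. For $X \in \g$, define $\Phi_X: \R^k \to \g$ by
\begin{equation}\label{equation:Phi}
\Phi_X(\xi) = \sum_{i=1}^k \big( \Ad(\exp(\xi_i Z_i) h_i) X - \Ad(h_i) X \big).
\end{equation}
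We have $\Phi_X(0) = 0$ for all $X$, and the derivative of $\Phi_{X_0}$ at $0$ is invertible. By the inverse function theorem with parameters, there is $c > 0$ such that for all $X$ near $X_0$, the image of the unit ball under $\Phi_X$ contains the ball of radius $c$ about $0$. Finitely many such neighborhoods cover $\K$.
\end{proof}

\subsection{Aiming a step}

\begin{definition}[Step]
Let $\K \subset \g$ be a compact set of full vectors, and let $s \ge 0$. A {\em $\K$-step of depth $s$} is an element $u \in \Gamma$ of the form $\exp(e^{-s} X)$ with $X \in \K$.
\end{definition}

\begin{lemma}\label{lemma:aim}
For each compact set $\K$ of full vectors there are $c, C > 0$ with the following property. Let $u$ be a $\K$-step of depth $s$, and put $\delta = e^{-s}$. For every $Y \in \g$ with $\norm{Y} \le c$ and every $p \ge 0$, there is $v \in \Gamma$ with
\[
|v| \le r\big(|u| + 2 D(p) + C\big), \qquad \dist\big(v, \exp(\delta Y)\big) \le C \delta (e^{-p} + \delta).
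\]
\end{lemma}
\begin{proof}
Write $u = \exp(\delta X)$ with $X \in \K$, and take $g_1, \dots, g_r$ from Lemma \ref{lemma:span}. By Lemma \ref{lemma:compact} there are $\gamma_i \in \Gamma$ within $e^{-p}$ of $g_i$ and of length at most $D(p) + O(1)$. Set
\[
v = \prod_{i=1}^r \gamma_i u^{(-1)^i} \gamma_i^{-1} = \prod_{i=1}^r \exp(\delta W_i), \qquad W_i = (-1)^i \Ad(\gamma_i) X.
\]
The $\gamma_i$ lie in a compact set depending only on $\K$. Thus the $W_i$ are bounded, and $\sum W_i = Y + O(e^{-p})$. By Taylor's theorem, $v$ is within $O(\delta^2)$ of $\exp(\delta \sum W_i)$.
\end{proof}

\para{From steps to nets} To correct an error of depth $n$, we do not need a step of depth exactly $n$. A somewhat shallower one will do, provided that it is aimed more accurately.

\begin{proposition}\label{proposition:nets}
Let $\alpha > 1$. Suppose that for every $b \in (0, 1/10]$ there are a compact set $\K$ of full vectors and a constant $A$ such that, for all sufficiently large real $n$, there is a $\K$-step of length at most $A n^\alpha$ and depth in $[(1-2b)n, (1-b)n]$. Then $D(n) = O(n^\alpha)$.
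\end{proposition}
\begin{proof}
Since $\alpha > 1$, we may fix $b \in (0,1/10]$ with $2r(4b)^\alpha \le b/2$. Let $n$ be large, let $u$ be a step as in the hypothesis, of depth $s$, and put $\delta = e^{-s}$.

Given $g \in \Omega$, choose $\gamma \in \Gamma$ within $e^{-n}$ of $g$ and with $|\gamma| \le D(n)$. Then $\gamma^{-1} g = \exp(\delta Y)$ with $\norm{Y} \le 2 e^{s-n} \le 2 e^{-bn}$. Lemma \ref{lemma:aim}, applied with $p = 4bn$, gives $v \in \Gamma$ with
\[
\dist(\gamma v, g) = \dist\big(v, \exp(\delta Y)\big) \le C\big(e^{-(1+2b)n} + e^{-(2-4b)n}\big) \le e^{-(1+b)n}.
\]
Consequently there are $A'$ and $n_0 \ge 1/(4b)$ such that
\begin{equation}\label{equation:recursion}
D((1+b)n) \le D(n) + 2r D(4bn) + A' n^\alpha \qquad (n \ge n_0).
\end{equation}
Choose $B \ge 2A'/b$ so that $D(n) \le B n^\alpha$ for $1 \le n \le (1+b) n_0$. If this bound holds on $[1,n]$ with $n \ge n_0$, then \eqref{equation:recursion} gives
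\[
D((1+b)n) \le B n^\alpha \big(1 + 2r(4b)^\alpha + b/2\big) \le B (1+b) n^\alpha \le B ((1+b)n)^\alpha.
\]
By induction on $j$, the bound holds on every interval $[1, (1+b)^j n_0]$.
\end{proof}

\section{Words of high order}\label{section:words}
We now turn to the production of steps. Lemma \ref{lemma:words} collects the words that we need. Proposition \ref{proposition:amplify} uses them to deepen a given step, at a cost that depends only on the {\em ratio} of the two depths.

\subsection{Order and leading term}
Let $F_2$ be the free group on $x, y$, with commutator $[g,h] = ghg^{-1}h^{-1}$. For $w \in F_2$, the map $(X,Y) \mapsto \log w(\exp X, \exp Y)$ is analytic near the origin of $\g \times \g$. If it is not identically zero, we call its lowest homogeneous part $P_w$ the {\em leading term} of $w$, and the degree of $P_w$ the {\em order} of $w$. By the Baker--Campbell--Hausdorff formula,
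\begin{equation}\label{equation:bracket}
P_{[w,w']} = [P_w, P_{w'}] \qquad \mbox{provided the right side is not identically zero.}
\end{equation}

\begin{definition}[Admissible words and $\lambda(\g)$]
A word $w$ is {\em admissible} if it has finite order at least $2$ and some value of $P_w$ is a full vector. We let $\lambda(\g)$ be the infimum of those $\lambda$ for which there are admissible words $w$ of arbitrarily large order $m$ with $|w| \le m^\lambda$.
\end{definition}

The words in part (2) below are those of Elkasapy \cite{elkasapy}, whose orders on $\su(2)$ were determined by Kuperberg \cite{kuperberg}. Part (3) is Yehuda's theorem \cite{yehuda}. The proofs are short, so we include them.

\begin{lemma}\label{lemma:words}\
\begin{enumerate}
\item For every $m \ge 2$ there is an admissible word $c_m$ of order exactly $m$.
\item $\lambda(\g) \le \log_\varphi 2$.
\item $\lambda(\su(2)) \le \log_\tau 2$.
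\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a Lie polynomial $P(X,Y)$ does not vanish identically on $\su(2)$. The complexification of any real simple Lie algebra $\mathfrak s$ contains $\mathfrak{sl}_2(\CC) \supset \su(2)$, so $P$ does not vanish identically on $\mathfrak s$. Each $\pi_i \circ P$ is therefore a nonzero polynomial map on $\g \times \g$. These finitely many maps are simultaneously nonzero somewhere, and so $P$ takes a full value by Lemma \ref{lemma:full}.

(1) Put $c_1 = y$ and $c_{m+1} = [x, c_m]$. The polynomial $(\ad X)^{m-1} Y$ is nonzero on $\su(2)$, and by \eqref{equation:bracket} it is the leading term of $c_m$.

(2) Put $a_0 = x$ and $b_0 = x^{-1} y$, and define
\[
a_{j+1} = a_j b_j, \qquad b_{j+1} = a_j^{-1} b_j^{-1}.
\]
Then $|a_j| \le 2^{j+1}$ and $a_1 = y$. Substituting $b_j = a_j^{-1} a_{j+1}$ into $a_{j+2} = [a_j, b_j]$ gives $a_{j+2} = [a_{j+1}, a_j^{-1}]$. Define $P_0 = X$, $P_1 = Y$ and $P_{j+2} = [P_j, P_{j+1}]$. In $\su(2) \cong (\R^3, \times)$, if $X, Y$ is an orthonormal pair then so is $P_j, P_{j+1}$ for every $j$. Thus each $P_j$ takes a full value on $\g$, and by \eqref{equation:bracket} it is the leading term of $a_j$. The degrees of the $P_j$ are the Fibonacci numbers, which grow like $\varphi^j$.

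(3) Identify $\SU(2)$ with the unit quaternions. The imaginary parts of two conjugate elements $g, g'$ have equal length, so their sum and difference are orthogonal. After a simultaneous conjugation, then,
\[
g = z_0 + z_1 \ii + z_2 \jj, \qquad g' = z_0 - z_1 \ii + z_2 \jj.
\]
Conjugation by $\ii$ sends $(g,g')$ to $(g'^{-1}, g^{-1})$, and conjugation by $\kk$ sends it to $(g^{-1}, g'^{-1})$. Define words $p_j \in F_2$ by $p_0 = x^2 y$ and
\[
p_{j+1}(x,y) = \begin{cases} p_j(x,y)\, p_j(y^{-1}, x^{-1}) & j \mbox{ even} \\ p_j(x,y)\, p_j(x^{-1}, y^{-1}) & j \mbox{ odd.} \end{cases}
\]
If $p_j(g,g') = q = q_0 + q_1 \ii + q_2 \jj + q_3 \kk$, then $p_{j+1}(g,g')$ is given, for $j$ even and odd respectively, by
\begin{align*}
q\, \ii q \ii^{-1} &= 1 - 2q_1^2 + 2 q_1 (q_0 \ii + q_3 \jj - q_2 \kk), \\
q\, \kk q \kk^{-1} &= 1 - 2q_3^2 + 2 q_3 (q_2 \ii - q_1 \jj + q_0 \kk).
\end{align*}
Let $(\xi_j, \eta_j, \zeta_j)$ denote $(|q_1|, |q_2|, |q_3|)$ for $j$ even and $(|q_3|, |q_2|, |q_1|)$ for $j$ odd. In both cases,
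\begin{equation}\label{equation:trib}
(\xi_{j+1}, \eta_{j+1}, \zeta_{j+1}) = 2 \xi_j \, (\eta_j, \zeta_j, |q_0|).
\end{equation}
If $g$ is within $\epsilon$ of $1$, then $\xi_0, \eta_0, \zeta_0$ are $O(\epsilon)$. By \eqref{equation:trib}, each of $\xi_j, \eta_j, \zeta_j$ is at most a constant (depending on $j$) times a power of $\epsilon$, where the three exponents evolve by $(m_1,m_2,m_3) \mapsto (m_1+m_2,\, m_1+m_3,\, m_1)$. This linear map is primitive with Perron eigenvalue $\tau$. Hence $w_j = p_j(x, yxy^{-1})$ vanishes at $(1,1)$ to order at least $c \tau^j$ for an absolute constant $c > 0$, while $|w_j| \le 9 \cdot 2^j$.

It remains to see that this order is finite. The imaginary part of $g^2 g'$ is $z_1 \ii + (4z_0^2 - 1) z_2 \jj + 4 z_0 z_1 z_2 \kk$. For $g$ close to $1$ with $z_1 z_2 \ne 0$, all three components are nonzero, and \eqref{equation:trib} shows that the same holds for $p_j(g,g')$. So the analytic map $w_j$ is not constant on $\SU(2)^2$, and hence is not constant near $(1,1)$. Every nonzero vector of $\su(2)$ is full, so $w_j$ is admissible for large $j$.
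\end{proof}

\subsection{Deepening a step}
For each admissible $w$, fix $X_1, X_2 \in \g$ with $P_w(X_1, X_2)$ full. Fix also a closed ball $\K_w$ of positive radius, centered at this vector and consisting of full vectors.

\begin{lemma}\label{lemma:once}
Let $w$ be admissible of order $m$, and let $\K$ be a compact set of full vectors. There are constants $\kappa, C \ge 0$ such that, for every $\K$-step $u$ of depth $s \ge C$, there is a $\K_w$-step of depth $ms + \kappa$ and length at most $r |w| (|u| + C)$.
\end{lemma}
\begin{proof}
Take $c$ from Lemma \ref{lemma:aim}, and choose $\sigma \in (0,1]$ with $\norm{\sigma X_i} \le c$ for $i = 1,2$. Put $\delta = e^{-s}$. For $s$ large, Lemma \ref{lemma:aim} provides $v_1, v_2 \in \Gamma$ of length at most $r(|u| + 2D(p) + O(1))$ such that
\[
v_i = \exp(\delta \sigma X_i'), \qquad X_i' = X_i + O(e^{-p} + \delta).
\]
Here the implied constants do not depend on $u$, $s$ or $p$. It follows that
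\[
w(v_1, v_2) = \exp\Big( (\delta \sigma)^m \big( P_w(X_1, X_2) + O(e^{-p} + \delta) \big) \Big).
\]
Fix $p$ large in terms of $w$ and $\K$. For all large $s$, the element $w(v_1,v_2)$ is then a $\K_w$-step of depth $ms + m \log(1/\sigma)$. Since $D(p)$ is now a constant, it has the required length.
\end{proof}

The conjugators in Lemma \ref{lemma:once} have bounded length. This is essential, since the step supplied by Section \ref{section:mainlemma} will not be accompanied by comparably short words at other depths.

\begin{proposition}\label{proposition:amplify}
Let $\lambda > \lambda(\g)$, let $b \in (0,1/10]$, and let $\K_0$ be a compact set of full vectors. There are a compact set $\K$ of full vectors and a constant $A$ with the following property. If $u$ is a $\K_0$-step of depth $s \ge A$, and $n \ge As$, then there is a $\K$-step with depth in $[(1-2b)n, (1-b)n]$ and length at most
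\[
A\, (|u| + 1)\, (n/s)^\lambda.
\]
\end{proposition}
\begin{proof}
Since $\lambda > \lambda(\g)$, there is an admissible word $w$ whose order $m$ is so large that $r|w| \le m^\lambda$. Put $Q = \lceil 2/b \rceil$. Let $\K$ be the union of $\K_0$, $\K_w$, and the sets $\K_{c_k}$ for $2 \le k \le 2Qm$. Let $C \ge 1$ bound all the constants that Lemma \ref{lemma:once} provides for these finitely many words and this $\K$. We require $A \ge \max(C, 2Q)$, and we write $n' = (1-b)n$, so that $C \le s \le n'/Q$.

Starting from $u_0 = u$, apply Lemma \ref{lemma:once} repeatedly with the word $w$. This gives $\K$-steps $u_j$ of depths $s_j$, where $s_0 = s$ and
\[
m s_j \le s_{j+1} \le m s_j + C \le 2m s_j, \qquad |u_{j+1}| + 2C \le r|w| (|u_j| + 2C).
\]
Let $j$ be the last index with $s_j \le n'/Q$. Then $s_j > n'/(2Qm)$. Also $m^j \le n/s$, so
\begin{equation}\label{equation:length}
|u_j| \le m^{\lambda j} (|u| + 2C) \le (n/s)^\lambda (|u| + 2C).
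\end{equation}
The integer $k = \lfloor (n' - C)/s_j \rfloor$ satisfies $2 \le Q - 1 \le k \le 2Qm$. Apply Lemma \ref{lemma:once} once more, to $u_j$ and the word $c_k$. The resulting $\K$-step has depth at most $k s_j + C \le n'$, and at least
\[
k s_j \ge n' - C - s_j \ge n' - 2n'/Q \ge (1-2b)n.
\]
Its length is at most $r |c_k| (|u_j| + C)$. As $k$ ranges over a finite set, \eqref{equation:length} gives the claimed bound for a suitable $A$.
\end{proof}

\section{A short step of controlled depth: the main lemma}\label{section:mainlemma}
The words of Section \ref{section:words} are deep for every choice of inputs near $1$. In this section we find much shorter words that are deep for one given pair of unitary matrices. The result is Lemma \ref{lemma:main}. Its strength depends on the number of transcendental parameters in the pair, which we bound in Lemma \ref{lemma:parameters}. Matrices are measured in the operator norm.

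\subsection{Two external results}
We use the following two theorems. The first is \cite[Theorem 1.1]{breuillard}; a self-contained proof for $d = 2$ appears in \cite{breuillard2}. The second is the main inequality of \cite{brownawell}, with the constant left implicit; an explicit form is recalled in \cite[Section 1]{amoroso}.

\begin{theorem}[Breuillard]\label{theorem:tits}
For each $d$ there is an integer $\nu = \nu(d)$ with the following property. If a finite symmetric set $F \subset \GL_d(\CC)$ contains $1$ and generates a group that is not virtually solvable, then $F^\nu$ contains two elements that freely generate a free group.
\end{theorem}

\begin{theorem}[Brownawell]\label{theorem:brownawell}
For $t \ge 1$, $\theta \in \CC^t$ and $0 < \rho \le 1$ there is a constant $C = C(t, \theta, \rho)$ with the following property. Let $E, h \ge 1$, and let $\{P_j\}$ be a finite family in $\Z[z_1, \dots, z_t]$ of polynomials of degree at most $E$, with coefficients of absolute value at most $e^h$. If the $P_j$ have no common zero in $\CC^t$ at distance less than $\rho$ from $\theta$, then
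\[
\max_j |P_j(\theta)| \ge \exp\big( - C E^t (E + h) \big).
\]
\end{theorem}

To keep a perturbed group within the scope of Theorem \ref{theorem:tits}, we use a standard fact.

\begin{lemma}\label{lemma:law}
For each $d$ there is a nontrivial word $\omega \in F_2$ that is identically $1$ on every virtually solvable subgroup of $\GL_d(\CC)$.
\end{lemma}
\begin{proof}
Let $H$ be the Zariski closure of such a subgroup. Its identity component $H^\circ$ is solvable, so it is triangularizable and has derived length at most $d$. By \cite[Lemme 5.11]{BS}, $H = \Pi H^\circ$ for a finite subgroup $\Pi$. By Jordan's theorem, $\Pi$ has an abelian normal subgroup $\Pi_0$ of index at most some $J = J(d)$. Then $\Pi_0 H^\circ$ is normal of index at most $J$ in $H$, and has derived length at most $d+1$. Take $\omega = \omega_0(x^{J!}, y^{J!})$, where $\omega_0 \ne 1$ lies in the $(d+1)$st derived subgroup of $F_2$.
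\end{proof}

\subsection{Counting parameters}

\begin{definition}[$t$-parameter pair]
Let $t \ge 1$. Two elements $a, a' \in \SU(d)$ form a {\em $t$-parameter pair} if the group that they generate is not virtually solvable and is conjugate in $\GL_d(\CC)$ to a subgroup of $\GL_d(K)$, for some field $K \subset \CC$ of transcendence degree at most $t$ over $\Q$.
\end{definition}

\begin{lemma}\label{lemma:parameters}
Every dense subgroup $\Gamma \le \SU(d)$ contains a $(d^2 - d)$-parameter pair.
\end{lemma}
\begin{proof}
Consider the following conditions on $(a,h) \in \SU(d)^2$:
\begin{enumerate}
\item $a$ has distinct eigenvalues, and no entry of $h$ vanishes in an eigenbasis of $a$;
\item $\omega(a, hah^{-1}) \ne 1$, with $\omega$ as in Lemma \ref{lemma:law}.
\end{enumerate}
The first defines a dense open set. The second defines an open set, which is nonempty because $\SU(d)$ contains a free group of rank two and $\omega(x, yxy^{-1}) \ne 1$ in $F_2$. So some $(a,h) \in \Gamma^2$ satisfies both. Put $a' = hah^{-1}$. By (2), the group generated by $a$ and $a'$ is not virtually solvable.

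In an eigenbasis of $a$ we can write $h = T_1 g T_2$, where $T_1, T_2$ are invertible diagonal matrices and every entry in the first row and first column of $g$ is $1$. Conjugation by $T_1^{-1}$ takes $(a,a')$ to $(a, g a g^{-1})$. The entries of these two matrices lie in the field generated by $d-1$ eigenvalues of $a$ and the remaining $(d-1)^2$ entries of $g$. That is $d^2 - d$ numbers in all.
\end{proof}

\subsection{The main lemma}

\begin{lemma}\label{lemma:main}
Let $a, a' \in \SU(d)$ be a $t$-parameter pair. There are $c_1, C_1 > 0$ such that, for every sufficiently large integer $\ell$, some $w \in F_2$ with $|w| \le 2 \ell$ satisfies
\[
\exp(-C_1 \ell^{t+1}) < \norm{w(a,a') - 1} \le \exp(-c_1 \ell).
\]
\end{lemma}
\begin{proof}
The proof has three parts. Implied constants depend only on the pair $(a,a')$ and on the choices made in the first part. In particular they do not depend on $\ell$ or on $C_1$.

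\para{A family of perturbations} Choose $M \in \GL_d(\CC)$ so that $A = M^{-1} a M$ and $A' = M^{-1} a' M$ have entries in $K$. We may take $K$ finitely generated and, enlarging it if necessary, of transcendence degree exactly $t$. Write $K = \Q(\theta)(y_0)$, where the coordinates of $\theta \in \CC^t$ are algebraically independent. After rescaling $y_0$, its minimal polynomial over $\Q(\theta)$ has the form $\Psi(\theta, Y)$, with $\Psi \in \Z[z][Y]$ monic in $Y$ and $z = (z_1, \dots, z_t)$. The ring
\[
R = \Z[z][Y]/(\Psi)
\]
is a free $\Z[z]$-module of rank $q = \deg_Y \Psi$, and evaluation at $(\theta, y_0)$ identifies it with a subring of $K$. Choose a nonzero $\Delta \in \Z[z]$ such that $\Delta A^{\pm 1}$ and $\Delta A'^{\pm 1}$ have entries in $R$.

Let $T$ be a further variable. For $f \in R[T]$, let $\Nm(f) \in \Z[z][T]$ be the determinant of multiplication by $f$. For every $z' \in \CC^t$,
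\begin{equation}\label{equation:norm}
\Nm(f)(z'; T) = \prod_{\Psi(z', y') = 0} f(z', y'; T),
\end{equation}
where the $q$ roots $y'$ are counted with multiplicity.

By Theorem \ref{theorem:tits}, two words in $A, A'$ freely generate a free group. Substituting them into the word of Lemma \ref{lemma:law}, we get $\omega' \in F_2$ that is identically $1$ on virtually solvable subgroups of $\GL_d(\CC)$, but has $\omega'(A,A') \ne 1$. Let $f_0 \in R$ be a nonzero entry of $\Delta^{|\omega'|} (\omega'(A,A') - 1)$. The polynomial $\Delta \Nm(f_0) \in \Z[z]$ is nonzero, so it does not vanish at $\theta$. Choose $\rho \in (0,1]$ such that it has no zero at distance less than $\rho$ from $\theta$.

Call $(z', y')$ a {\em nearby point} if $|z' - \theta| < \rho$ and $\Psi(z', y') = 0$. Evaluation at a nearby point is a ring homomorphism $R[1/\Delta] \to \CC$, and it takes $(A, A')$ to a pair $(B, B')$ in $\GL_d(\CC)$. By \eqref{equation:norm} we have $f_0(z', y') \ne 0$, so $\omega'(B,B') \ne 1$. Thus the group generated by $B$ and $B'$ is never virtually solvable.

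\para{Very deep words become relations} For a constant $C_1$ to be chosen, put
\[
\mathcal W = \big\{ w \in F_2 \ : \ |w| \le 2 \ell, \ \ \norm{w(a,a') - 1} \le \exp(-C_1 \ell^{t+1}) \big\}.
\]
We claim that if $C_1$ is large enough, then for every $\ell \ge 1$ there is a nearby point at which $w(B,B') = 1$ for all $w \in \mathcal W$.

Let $f_1, \dots, f_N \in R$ list the entries of the matrices $\Delta^{2\ell}(w(A,A') - 1)$ for $w \in \mathcal W$, so that $N \le d^2 5^{2\ell}$. Define $F \in R[T]$ and $P_j \in \Z[z]$ by
\[
F = \sum_{i=1}^N f_i T^i, \qquad \Nm(F) = \sum_j P_j(z) T^j.
\]
Each $f_i$ is a sum of at most $d^{2\ell} + 1$ terms. Each term is a product of $2\ell$ elements of a fixed finite subset of $R$, consisting of $\pm \Delta$ and the entries of $\Delta A^{\pm 1}$ and $\Delta A'^{\pm 1}$. On matrices of polynomials, the sum of the absolute values of all coefficients is subadditive and submultiplicative. Hence the $q \times q$ matrix of multiplication by $F$ has degree $O(\ell)$ in $z$ and coefficient sum at most $e^{O(\ell)}$. The same is then true of its determinant, so
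\begin{equation}\label{equation:size}
\deg P_j = O(\ell), \qquad \mbox{the coefficients of $P_j$ have absolute value at most } e^{O(\ell)}.
\end{equation}

The same description of $f_i$ gives $|f_i(\theta, y')| \le e^{O(\ell)}$ for every root $y'$ of $\Psi(\theta, Y)$. At the root $y_0$ we have $w(A,A') - 1 = M^{-1}(w(a,a') - 1)M$, and the definition of $\mathcal W$ gives the much better bound $|f_i(\theta, y_0)| \le \exp(O(\ell) - C_1 \ell^{t+1})$. Expanding the product \eqref{equation:norm} for $F$ at $z' = \theta$, we obtain
\begin{equation}\label{equation:small}
\max_j |P_j(\theta)| \le \exp\big( O(\ell) - C_1 \ell^{t+1} \big).
\end{equation}
If the $P_j$ had no common zero at distance less than $\rho$ from $\theta$, then Theorem \ref{theorem:brownawell} and \eqref{equation:size} would give $\max_j |P_j(\theta)| \ge \exp(-O(\ell^{t+1}))$. Fix $C_1$ so large that this contradicts \eqref{equation:small} for all $\ell \ge 1$.

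There is then a common zero $z'$ of the $P_j$ with $|z' - \theta| < \rho$. Since $\CC[T]$ is a domain, \eqref{equation:norm} shows that $F(z', y'; T) = 0$ for some root $y'$ of $\Psi(z', Y)$. So every $f_i$ vanishes at the nearby point $(z', y')$. As $\Delta(z') \ne 0$, this proves the claim.

\para{Pigeonhole} Let $(B,B')$ be the pair furnished by the claim. By Theorem \ref{theorem:tits}, two words of length at most $\nu$ in $B, B'$ freely generate a free group. Taking positive products of these, we obtain $2^{\lfloor \ell/\nu \rfloor}$ words of length at most $\ell$ whose values at $(B,B')$ are pairwise distinct. The pair $(B,B')$ varies with $\ell$, but $\nu$ does not.

Now evaluate the same words at $(a,a')$. The group $\SU(d)$ is covered by $O(\epsilon^{-2d^2})$ sets of diameter at most $\epsilon$. If $c_1 = (\log 2)/(4 d^2 \nu)$ and $\ell$ is large, two of the words, say $w_1$ and $w_2$, therefore have values at $(a,a')$ within $e^{-c_1 \ell}$ of each other. Put $w = w_1 w_2^{-1}$. Then $|w| \le 2 \ell$ and $\norm{w(a,a') - 1} \le e^{-c_1 \ell}$. Since $w(B,B') \ne 1$, the claim shows that $w \notin \mathcal W$, which is the desired lower bound.
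\end{proof}

\section{Proofs of Theorems \ref{theorem:unitary} and \ref{theorem:perfect}}\label{section:proof}
Both theorems follow by supplying Proposition \ref{proposition:amplify} with an initial step and then applying Proposition \ref{proposition:nets}. For the unitary groups we prove a slightly finer statement, which gives more when the gates involve few transcendental parameters.

\begin{theorem}\label{theorem:parameters}
Let $S \subset \SU(d)$ be a gate set, and suppose that the group it generates contains a $t$-parameter pair. Then
\[
\alpha(S) \le \frac{1 + t \lambda_d}{1 + t} = \lambda_d - \frac{\lambda_d - 1}{t+1}.
\]
\end{theorem}
\begin{proof}
Fix $\lambda > \lambda_d$ and put $\alpha = (1 + t\lambda)/(1+t) > 1$. By Lemma \ref{lemma:words}, $\lambda > \lambda(\su(d))$. Let $\K_0$ be the unit sphere of $\su(d)$. It consists of full vectors because $\su(d)$ is simple. Near the identity, $\norm{u - 1}$ and the norm of $\log u$ agree up to a bounded factor. So Lemma \ref{lemma:main} provides constants $c, C > 0$ and, for every large $\ell$, a $\K_0$-step $u_\ell$ of depth $s_\ell$ with
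\[
|u_\ell| \le C \ell, \qquad c \ell \le s_\ell \le C \ell^{t+1}.
\]

Let $b \in (0,1/10]$, and take $\K$ and $A$ from Proposition \ref{proposition:amplify}. For large $n$, set
\[
\ell = \Big\lfloor \Big(\frac{n}{AC}\Big)^{1/(t+1)} \Big\rfloor.
\]
The upper bound on $s_\ell$ gives $n \ge A s_\ell$, and the lower bound gives $s_\ell \ge A$. Proposition \ref{proposition:amplify} now yields a $\K$-step with depth in $[(1-2b)n, (1-b)n]$ and length at most
\[
A (C \ell + 1) \Big( \frac{n}{c \ell} \Big)^{\lambda} = O\big(n^\lambda \ell^{1 - \lambda}\big) = O(n^\alpha).
\]
By Proposition \ref{proposition:nets}, $D(n) = O(n^\alpha)$. Finally let $\lambda$ decrease to $\lambda_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:unitary}]
By Lemma \ref{lemma:parameters}, Theorem \ref{theorem:parameters} applies with $t = d^2 - d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:perfect}]
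Fix $\alpha > \log_\varphi 2$, so that $\alpha > \lambda(\g)$ by Lemma \ref{lemma:words}. Let $\K_0$ be a closed ball of positive radius consisting of full vectors. Given $b \in (0,1/10]$, take $\K$ and $A$ from Proposition \ref{proposition:amplify} with $\lambda = \alpha$. For a sufficiently large $s \ge A$, the set $\exp(e^{-s} \K_0)$ has nonempty interior, and so it contains some $u \in \Gamma$. Applied to this one step $u$, Proposition \ref{proposition:amplify} gives $\K$-steps of length $O(n^\alpha)$ with depth in $[(1-2b)n, (1-b)n]$ for all large $n$. By Proposition \ref{proposition:nets}, $D(n) = O(n^\alpha)$.

Suppose now that $G$ is a closed matrix group. The proof of Proposition \ref{proposition:nets} uses a single value of $b$, so the construction depends on finitely much fixed data:
\begin{itemize}
\item the step $u$, and a table of words giving approximations of bounded precision;
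\item the words $w$ and $c_k$, together with their vectors $X_1, X_2$ and constants;
\item finitely many maps \eqref{equation:Phi}, together with neighborhoods on which they can be inverted.
\end{itemize}
The conditions imposed on these data are open. We may therefore take the $h_i$ in $\Gamma$, and take $b$, the constants $\sigma$, and the coordinates of the fixed vectors to be rational.

To pass from precision $e^{-n}$ to precision $e^{-(1+b)n}$, the construction makes one recursive call at precision $e^{-n}$ and $r$ calls at precision $e^{-4bn}$. It also applies Lemma \ref{lemma:once} $O(\log n)$ times. The numerical work consists of evaluating words of polynomial length to polynomially many bits, computing exponentials and logarithms of bounded arguments, and solving equations $\Phi_X(\xi) = Y$. The last is done by the contraction in the proof of the inverse function theorem, which converges geometrically. Approximate solutions suffice, since an error $O(e^{-p})$ in the $g_i$ changes only the constant in Lemma \ref{lemma:aim}. The running time $\Theta(n)$ thus satisfies
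\[
\Theta((1+b)n) \le \Theta(n) + r\, \Theta(4bn) + O(n^\beta)
\]
for some $\beta \ge \alpha$. The induction that followed \eqref{equation:recursion} gives $\Theta(n) = O(n^\beta)$.
\end{proof}

\begin{remark}\label{remark:time}
The same algorithm produces the words of Theorem \ref{theorem:parameters} in polynomial time once the steps $u_\ell$ with $\ell = O(n^{1/(t+1)})$ are known. These steps do not depend on the target. They can be found by examining all words of length at most $2\ell$ in $a$ and $a'$, which takes time $\exp(O(n^{1/(t+1)}))$. For $d = 2$ and $\epsilon = e^{-n}$, the total time is $\exp(O(\log^{1/3}(1/\epsilon)))$. We do not know whether it can be made polynomial in $n$.
\end{remark}

\begin{thebibliography}{KSV02}

\bibitem[Amo94]{amoroso}
F.~Amoroso, \emph{Values of polynomials with integer coefficients and distance to their common zeros}, Acta Arith. \textbf{68} (1994), 101--112.

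\bibitem[B$^+$95]{barenco}
A.~Barenco, C.~H. Bennett, R.~Cleve, D.~P. DiVincenzo, N.~Margolus, P.~Shor, T.~Sleator, J.~A. Smolin, and H.~Weinfurter, \emph{Elementary gates for quantum computation}, Phys. Rev. A \textbf{52} (1995), 3457--3467.

\bibitem[BdS16]{BdS}
Y.~Benoist and N.~de~Saxc\'e, \emph{A spectral gap theorem in simple Lie groups}, Invent. Math. \textbf{205} (2016), 337--361.

\bibitem[BG08]{BG1}
J.~Bourgain and A.~Gamburd, \emph{On the spectral gap for finitely-generated subgroups of $\SU(2)$}, Invent. Math. \textbf{171} (2008), 83--121.

\bibitem[BG12]{BG2}
J.~Bourgain and A.~Gamburd, \emph{A spectral gap theorem in $\SU(d)$}, J. Eur. Math. Soc. \textbf{14} (2012), 1455--1511.

\bibitem[Bre08]{breuillard}
E.~Breuillard, \emph{A strong Tits alternative}, arXiv:0804.1395 (2008).

\bibitem[Bre11]{breuillard2}
E.~Breuillard, \emph{Heights on $\mathrm{SL}_2$ and free subgroups}, in Geometry, rigidity, and group actions, Univ. Chicago Press, 2011, 455--493.

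\bibitem[Bro88]{brownawell}
W.~D. Brownawell, \emph{Local Diophantine Nullstellen inequalities}, J. Amer. Math. Soc. \textbf{1} (1988), 311--322.

\bibitem[BS64]{BS}
A.~Borel and J.-P. Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. \textbf{39} (1964), 111--164.

\bibitem[DN06]{DN}
C.~M. Dawson and M.~A. Nielsen, \emph{The Solovay--Kitaev algorithm}, Quantum Inf. Comput. \textbf{6} (2006), 81--95.

\bibitem[Elk16]{elkasapy}
A.~Elkasapy, \emph{A new construction for the shortest non-trivial element in the lower central series}, arXiv:1610.09725 (2016).

\bibitem[HRC02]{HRC}
A.~W. Harrow, B.~Recht, and I.~L. Chuang, \emph{Efficient discrete approximations of quantum gates}, J. Math. Phys. \textbf{43} (2002), 4445--4451.

\bibitem[Kit97]{kitaev}
A.~Yu. Kitaev, \emph{Quantum computations: algorithms and error correction}, Russian Math. Surveys \textbf{52} (1997), 1191--1249.

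\bibitem[KSV02]{KSV}
A.~Yu. Kitaev, A.~H. Shen, and M.~N. Vyalyi, \emph{Classical and quantum computation}, Graduate Studies in Mathematics 47, Amer. Math. Soc., 2002.

\bibitem[Kup15]{kuperbergjones}
G.~Kuperberg, \emph{How hard is it to approximate the Jones polynomial?}, Theory Comput. \textbf{11} (2015), 183--219.

\bibitem[Kup23]{kuperberg}
G.~Kuperberg, \emph{Breaking the cubic barrier in the Solovay--Kitaev algorithm}, arXiv:2306.13158 (2023, revised 2025).

\bibitem[Var13]{varju}
P.~P. Varj\'u, \emph{Random walks in compact groups}, Doc. Math. \textbf{18} (2013), 1137--1175.

\bibitem[Yeh26]{yehuda}
G.~Yehuda, \emph{Improved almost laws for $\mathrm{SO}(3)$}, arXiv:2607.15811 (2026).

\end{thebibliography}

\end{document}
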